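\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\gen}{\mathbf{gen}}
\newcommand{\he}{H_{\mathrm{\acute{e}t}}}
\newcommand{\QZ}{\Q_\ell/\Z_\ell}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Good reduction and the genus problem in arbitrary dimension]{Unramified cohomology in degree three, groups with good reduction, and the genus problem in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the finiteness conjectures for forms with good reduction and for the genus, for all simple groups of types $\mathsf A_2$, $\mathsf B_2$, $\mathsf B_3$ and $\mathsf G_2$, over a class of finitely generated fields of unbounded dimension. The class contains the function fields of all smooth proper rationally connected varieties over 2-dimensional global fields. For its 3-dimensional members we also treat all spinor groups. For types $\mathsf B_2$, $\mathsf B_3$ and $\mathsf G_2$, we show that the genus is finite over $F(x_1,\dots,x_d)$ for every finitely generated field $F$ of characteristic $\neq2$ and every $d\geq 9$. There are parallel results over fields of type (F).
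\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Let $G$ be an absolutely almost simple algebraic group over a field $K$. Let $V$ be a divisorial set of places of $K$, that is, the set of valuations attached to the prime divisors of a normal scheme of finite type with function field $K$. We work in two settings. In the \emph{arithmetic} one, $K$ is finitely generated and the scheme is of finite type over $\Z$. In the \emph{geometric} one, the scheme is a variety over a field $k$ of characteristic 0 and of type (F) in the sense of Serre. In good characteristic, the following three finiteness problems arise (see \cite{RR}, \cite{Rap}).

\vskip1mm
\noindent $\bullet$ Does $G$ have only finitely many $K$-forms with good reduction at all $v\in V$?

\noindent $\bullet$ Is $\lambda_{G,V}\colon H^1(K,G)\to\prod_{v\in V}H^1(K_v,G)$ proper, i.e.\ are its fibers finite?

\noindent $\bullet$ Is the genus $\gen_K(G)$ finite? This is the set of isomorphism classes of inner forms of $G$ that have the same isomorphism classes of maximal $K$-tori as $G$.
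\vskip1mm

For inner forms of type $\mathsf A$, forms with good reduction are governed by the Brauer group and are known to be finite in number. In the other types one meets unramified cohomology of degree 3, whose finiteness is open in general. Chernousov, A.~Rapinchuk and I.~Rapinchuk \cite{Spinor} proved this finiteness for 2-dimensional global fields and deduced results for spinor groups. They also treated type $\mathsf G_2$ over some special fields, such as rational function fields over number fields. Recently, I.~Rapinchuk \cite{Rap} obtained the required finiteness for function fields of conics over 2-dimensional global fields of characteristic 0, and for $p$-adic surfaces with $p$ odd. Our aim is to pass from conics to varieties of any dimension.

The Kronecker dimension $\delta(F)$ of a finitely generated field $F$ is its transcendence degree over the prime field, plus one in characteristic 0. Let $Y$ be a smooth proper geometrically integral variety over a field $F$, and let $\Omega$ be an algebraic closure of $F(Y)$. We write $e(Y)$ for the least dimension of a closed subset $Z\subset Y$ such that $\CH_0(Z_\Omega)\otimes\Q\to \CH_0(Y_\Omega)\otimes\Q$ is onto. We call $Y$ \emph{$\CH_0$-trivial} if $\CH_0(Y_\Omega)\otimes\Q=\Q$. Rationally connected varieties are $\CH_0$-trivial.

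Define the \emph{admissible} fields to be the smallest class of finitely generated fields such that:
\begin{enumerate}[label=\textup{(\alph*)}, leftmargin=*]
\item $F(Y)$ is admissible if $\delta(F)+e(Y)\leq 2$;
\item the function field of a regular integral scheme $X$ of finite type over $\Z$ is admissible if $\CH^2(X)\otimes\Q$ is finite-dimensional;
\item $F(Y)$ is admissible if $F$ is admissible and $Y$ is $\CH_0$-trivial;
\item every subfield of an admissible field is admissible.
\end{enumerate}
Bass's conjecture predicts, through (b), that all finitely generated fields are admissible. Here are three families of admissible fields.

\vskip1mm
\noindent (1) Function fields of smooth proper rationally connected varieties, and of unirational varieties, over any field $F$ with $\delta(F)\leq2$.

\noindent (2) Function fields of smooth projective surfaces with $p_g=0$ over number fields. Here $e(Y)\leq1$ by Bloch's conjecture, proved in \cite{BKL} for surfaces not of general type and in the preprint \cite{OA-Bloch} in general.

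\noindent (3) Function fields of varieties over finite fields that are dominated by a product of curves, for instance abelian varieties. Condition (b) holds for products of curves by Kahn's theorem \cite{Kahn} and the Tate conjecture for abelian varieties over finite fields, proved in the preprint \cite{OA-Tate}.

\vskip1mm
\noindent These two preprints are used only to supply examples.

\begin{thm}\label{T-Main}
Let $K$ be an admissible field of characteristic $\neq 2,3$, let $V$ be a divisorial set of places of $K$, and let $G$ be an absolutely almost simple $K$-group of type $\mathsf A_2$ (inner or outer), $\mathsf B_2$, $\mathsf B_3$ or $\mathsf G_2$. Then:
\begin{enumerate}[label=\textup{(\roman*)}, leftmargin=*]
\item up to isomorphism, $G$ has finitely many $K$-forms with good reduction at all $v\in V$;
\item $\lambda_{G,V}$ is proper if $G$ is adjoint;
\item $\gen_K(G)$ is finite.
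\end{enumerate}
\end{thm}

In Kronecker dimension 3, spinor groups of every rank can be handled.

\begin{thm}\label{T-Three}
Let $K$ be an admissible field of characteristic $\neq2$ with $\delta(K)=3$, let $V$ be a divisorial set of places, and let $n\geq5$. Up to isomorphism, only finitely many groups $\mathrm{Spin}_n(q)$ over $K$ have good reduction at all $v\in V$. The map $\lambda_{G,V}$ is proper for every $G=\mathrm{SO}_n(q)$. If $n$ is odd, then $\gen_K(\mathrm{Spin}_n(q))$ is finite.
\end{thm}

This applies to all surfaces with $p_g=0$ over number fields and to all uniruled threefolds over finite fields of odd characteristic. Both theorems rest on the next one, which contains the degree 3 part of \cite[Theorem 1.3]{Rap}.

\begin{thm}\label{T-Unram}
Let $K$ be an admissible field and $V$ a divisorial set of places. Then $H^3(K,\mu_n^{\otimes2})_V$ is finite for every $n$ that is invertible in $K$ and in all residue fields $K^{(v)}$, $v\in V$.
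\end{thm}

We do not compute these groups. Instead, we use that with $\QZ$-coefficients they are divisible up to a finite group, so that errors of bounded exponent can be ignored. For smooth projective varieties over finite fields, this principle is due to Colliot-Th\'el\`ene and Kahn \cite{CTK}. They combined it with the method of Bloch and Srinivas \cite{BS} to prove finiteness when $\CH_0$ is supported on a surface. We carry their argument over to arithmetic schemes and to fields of type (F), and we use it in relative form. In the geometric setting it gives the following.

\begin{thm}\label{T-Geom}
Let $Y$ be a smooth proper geometrically integral variety of dimension $>1$ over a field $k$ of characteristic 0 and of type $\mathrm{(F)}$. Let $V$ be a divisorial set of places of $K=k(Y)$.
\begin{enumerate}[label=\textup{(\roman*)}, leftmargin=*]
\item Suppose that $e(Y)\leq1$, or that $e(Y)\leq2$ and $k$ is $p$-adic with $p$ odd. Then the conclusions of Theorem \ref{T-Main} hold.
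\item If $Y$ is a surface and $e(Y)\leq1$, then the conclusions of Theorem \ref{T-Three} hold.
\end{enumerate}
\end{thm}

Our last result does not require the base field to be admissible. The group $G$ in it need not be defined over $F$.

\begin{thm}\label{T-Stable}
Let $F$ be any finitely generated field of characteristic $\neq2$. Let $Y$ be a $\CH_0$-trivial $F$-variety of dimension $d\geq9$ in which $Y(F)$ is Zariski-dense, for example $Y=\PP^d_F$. Then every absolutely almost simple group $G$ of type $\mathsf B_2$, $\mathsf B_3$ or $\mathsf G_2$ over $K=F(Y)$ has finite genus.
\end{thm}

The proof combines relative finiteness with the device of ``killing the genus'' by transcendental extensions, which we take from \cite{MaxTori}.

These results fall short of the full conjectures. We obtain nothing for types $\mathsf E_6$, $\mathsf E_7$, $\mathsf E_8$, and we do not verify admissibility for any surface with $p_g>0$ over a number field.

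\vskip2mm
\noindent {\bf Notations and conventions.} For a discrete valuation $v$ of $K$, we write $K_v$, $\mathcal O_v$ and $K^{(v)}$ for the completion, its valuation ring and the residue field. A reductive $K$-group has good reduction at $v$ if over $K_v$ it is the generic fiber of a reductive $\mathcal O_v$-group scheme. The subscript $V$ on a cohomology group denotes the classes with zero residue at every $v\in V$. Quadratic forms are nondegenerate, and $I^d(K)$ is the $d$-th power of the fundamental ideal of the Witt ring $W(K)$.

\section{Background on models and unramified cohomology}\label{S:Background}

\noindent {\bf 2.1. Models.} Fix a prime $\ell\neq\operatorname{char}K$. A \emph{model} of $K$ is a regular integral separated scheme $X$ with function field $K$, of finite type over $\Z[1/\ell]$ or over $k$, according to the setting. Let $V_X$ be its divisorial set. Every divisorial set contains some $V_X$, and all our assertions become stronger when $V$ shrinks. So we may always take $V=V_X$, and we may replace $X$ by a dense open subset.

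\vskip2mm
\noindent {\bf 2.2. Cofinite groups.} An $\ell$-primary torsion abelian group $M$ is \emph{cofinite} if $M[\ell]$ is finite. This means that $M$ is an artinian $\Z_\ell$-module. So cofinite groups are closed under subgroups, quotients and extensions, and $M/\ell M$ is finite if $M$ is cofinite.

For a model $X$, all the groups $\he^i(X,\mu_\ell^{\otimes j})$ are finite. See \cite[Ch.~II, \S7]{Milne} for the arithmetic setting and \cite[Theorem 7.2]{Rap} for the geometric one. Hence the groups $\he^i(X,\QZ(j))$ are cofinite. For $i\geq1$, set
$$
U^i(X)=H^i(K,\QZ(i-1))_{V_X}.
$$
By the norm residue theorem, $H^j(E,\QZ(j))=K^M_j(E)\otimes\QZ$ is divisible for every field $E$ of characteristic $\neq\ell$. Applying this to $K$ and its residue fields gives
\begin{equation}\label{E:Torsion}
U^i(X)[\ell^m]=H^i(K,\mu_{\ell^m}^{\otimes(i-1)})_{V_X}.
\end{equation}
We say that $K$ \emph{satisfies} $(\mathrm U^i)$ if $U^i(X)$ is cofinite for every model $X$.

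\vskip2mm
\noindent {\bf 2.3. The coniveau spectral sequence.} By Gabber's purity theorem, there is a spectral sequence
\begin{equation}\label{E:Coniveau}
E_1^{p,q}=\bigoplus_{x\in X^{(p)}}H^{q-p}(\kappa(x),\QZ(i-1-p))\ \Longrightarrow\ \he^{p+q}(X,\QZ(i-1)).
\end{equation}
Its differentials $d_1$ are the residue maps up to sign \cite{JSS}. Thus $E_2^{0,i}=U^i(X)$, and $E_1^{p,q}=0$ if $p>q$ or $p>\dim X$.

If $i\leq2$ or $\dim X\leq1$, no nonzero differential leaves $E_r^{0,i}$ for $r\geq2$, so $U^i(X)$ is cofinite. Also, if $D\subset X$ is a regular prime divisor, then $d_1\circ d_1=0$ shows that the residue at $D$ is a map
\begin{equation}\label{E:Residue}
\partial_D\colon U^i(X\setminus D)\to U^{i-1}(D)\qquad(i\geq2).
\end{equation}

\begin{lemma}\label{L:Model}
Let $i\geq2$, let $X$ be a model, and let $X'\subset X$ be dense and open. If $K^{(v)}$ satisfies $(\mathrm U^{i-1})$ for all $v\in V_X$, then $U^i(X')/U^i(X)$ is cofinite. If in addition $U^i(X)$ is cofinite, then $K$ satisfies $(\mathrm U^i)$.
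\end{lemma}
\begin{proof}
The residues at the finitely many prime divisors $D\subset X\setminus X'$ have joint kernel $U^i(X)$ on $U^i(X')$. Fix such a $D$, and remove from $X$ the singular locus of $D$ and the other components of $X\setminus X'$. Then (\ref{E:Residue}) shows that $\partial_D(U^i(X'))$ is cofinite. This proves the first claim. Any other model $X''$ shares a dense open subset $X'$ with $X$, and $U^i(X'')\subset U^i(X')$.
\end{proof}

\noindent {\bf 2.4. Specialization.} Let $Y$ be a smooth variety over a field and $\alpha$ a class unramified at all prime divisors of $Y$. Then $\alpha$ lifts uniquely to the cohomology of each local ring of $Y$ \cite[\S3.8]{CT}. It therefore has a value $\alpha(y)$ in the cohomology of $\kappa(y)$ at every point $y\in Y$.

\begin{lemma}\label{L:Special}
Let $y$ be a point of a model $X$. There are a model $Z$ of $\kappa(y)$, open in the closure of $y$, and maps $s_y\colon U^i(X')\to U^i(Z\cap X')$ for all open $X'\ni y$. If $y$ lies in a smooth variety $Y$ that is the generic fiber of a morphism from $X$ to a model of a subfield, then $s_y(\alpha)=\alpha(y)$.
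\end{lemma}
\begin{proof}
Choose regular parameters $\pi_1,\dots,\pi_c$ at $y$. Shrink $X$ around $y$ so that each $X_j=\{\pi_1=\dots=\pi_j=0\}$ is regular and integral, and put $Z=X_c$. If $\alpha\in U^i(X_{j-1})$, then $(\pi_j)\cup\alpha\in U^{i+1}(X_{j-1}\setminus X_j)$. By (\ref{E:Residue}), its residue at $X_j$ lies in $U^i(X_j)$. Let $s_y$ be the composite of these maps for $j=1,\dots,c$. The same construction works over any open $X'\ni y$. On classes coming from the local ring at $y$, each step is restriction to $X_j$, which gives the last claim.
\end{proof}

\section{Permanence properties of unramified cohomology}\label{S:Permanence}

In this section we assume that one of the following holds:
\begin{equation}\tag{$*$}
i=3,\qquad\text{or}\qquad i\geq3,\ \text{the setting is geometric, and }\ \mathrm{tr.deg}_kK\leq2.
\end{equation}
In either case the first hypothesis of Lemma \ref{L:Model} holds by \S2.3. So $(\mathrm U^i)$ can be checked on a single model.

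\begin{prop}[{cf.\ \cite{CTK}}]\label{P:Divisible}
Let $X$ be a model of $K$.
\begin{enumerate}[label=\textup{(\roman*)}, leftmargin=*]
\item The group $U^i(X)/\ell U^i(X)$ is finite.
\item If some homomorphism from $U^i(X)$ to a cofinite group has kernel of finite exponent, then $K$ satisfies $(\mathrm U^i)$.
\item If $\CH^2(X)\otimes\Q$ is finite-dimensional, then $K$ satisfies $(\mathrm U^3)$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $U=U^i(X)$ and $\Delta=E_2^{2,i-1}$. By $(*)$, we have $E_1^{p,q}=0$ whenever $p\geq3$ and $q\leq i-1$. This has two consequences. First, $\Delta$ is a quotient of
$$
E_1^{2,i-1}=\bigoplus_{x\in X^{(2)}}H^{i-3}(\kappa(x),\QZ(i-3)),
$$
so it is divisible. Second, the kernel and cokernel of $d_2\colon U\to\Delta$ are $E_\infty^{0,i}$ and $E_\infty^{2,i-1}$, so they are cofinite.

Let $\Delta'=d_2(U)$. In the exact sequence
$$
(\Delta/\Delta')[\ell]\to\Delta'/\ell\Delta'\to\Delta/\ell\Delta=0,
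$$
the first term is finite, so $\Delta'/\ell\Delta'$ is finite. Since $\ker d_2$ is also finite modulo $\ell$, we obtain (i).

For (ii), let $\ell^m$ kill the kernel. Then $\ell^mU$ is a quotient of the image, hence cofinite, and $U/\ell^mU$ is finite by (i).

For (iii), note that $\Delta=\CH^2(X)\otimes\QZ$ when $i=3$. This group is cofinite, because a torsion-free abelian group of finite rank is finite modulo $\ell$.
\end{proof}

The next statement holds even when $\ell$ divides the degree of the extension.

\begin{prop}\label{P:Descent}
Let $K'/K$ be a finitely generated extension. If $K'$ satisfies $(\mathrm U^3)$, then so does $K$.
\end{prop}
\begin{proof}
Choose a flat morphism of models $X'\to X$. Each valuation in $V_{X'}$ is trivial on $K$ or lies over a member of $V_X$. So restriction maps $U^3(X)$ to $U^3(X')$. The field $K'$ has some finite degree $N$ over a purely transcendental extension $K_0$ of $K$. Restriction from $K$ to $K_0$ is injective, so the kernel of our map is killed by $N$. Apply Proposition \ref{P:Divisible}(ii).
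\end{proof}

Now let $K=F(Y)$, with $Y$ smooth, proper and geometrically integral over $F$. After shrinking a model $B$ of $F$, we can extend $Y$ to a smooth proper morphism $X\to B$. Then $X$ is a model of $K$, and every $\alpha\in U^i(X)$ is unramified on $Y$. For an extension $E/F$ and a zero-cycle $z=\sum n_PP$ on $Y_E$, set
$$
\langle\alpha,z\rangle=\sum n_P\operatorname{cor}_{\kappa(P)/E}\alpha(P)\in H^i(E,\QZ(i-1)).
$$
Here $\alpha(P)$ is the restriction to $\kappa(P)$ of the value of $\alpha$ at the image of $P$ in $Y$. Since $Y$ is proper, $\langle\alpha,z\rangle$ depends only on the class of $z$ in $\CH_0(Y_E)$ \cite[\S2]{Merk}. For the generic point $\eta\in Y(K)$ we have $\langle\alpha,\eta\rangle=\alpha$.

\begin{prop}\label{P:Ascent}
With these notations, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}, leftmargin=*]
\item If $\kappa(y)$ satisfies $(\mathrm U^i)$ for all points $y\in Y$ of dimension $\leq e(Y)$, then $K$ satisfies $(\mathrm U^i)$.
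\item If $Y$ is $\CH_0$-trivial and $F$ satisfies $(\mathrm U^3)$, then $K$ satisfies $(\mathrm U^3)$.
\item Suppose $Y$ is $\CH_0$-trivial and $y\in Y(F)$. Then $s_y$ has cofinite kernel on $U^3(X')$ for every open $X'\ni y$, whether or not $F$ satisfies $(\mathrm U^3)$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Over $\Omega$, a multiple of $\eta$ is rationally equivalent to a cycle supported on a closed subset of $Y$ of dimension $e(Y)$. This equivalence is defined over a finite extension of $K$. Taking its norm gives $N\eta=z$ in $\CH_0(Y_K)$, where $N\geq1$ and the points of $z$ lie over points $y_1,\dots,y_r\in Y$ of dimension $\leq e(Y)$. Hence $N\alpha=\langle\alpha,z\rangle$ for all $\alpha\in U^i(X)$. So $N$ kills the kernel of $(s_{y_1},\dots,s_{y_r})$. By Lemma \ref{L:Special}, this map takes values in a cofinite group, and Proposition \ref{P:Divisible}(ii) applies.

(ii) Fix a closed point $y\in Y$. As in (i), there are $N,m\geq1$ with $N\eta=m\,y_K$ in $\CH_0(Y_K)$. Therefore
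\begin{equation}\label{E:Diagonal}
N\alpha=m\operatorname{res}_{K/F}\operatorname{cor}_{\kappa(y)/F}s_y(\alpha)\qquad\text{for all }\alpha\in U^3(X).
\end{equation}
Let $Z$ be as in Lemma \ref{L:Special}. Choose a model $B'$ of $F$ such that all extensions to $\kappa(y)$ of the valuations in $V_{B'}$ lie in $V_Z$. Since residues commute with corestriction, $\operatorname{cor}\circ s_y$ maps $U^3(X)$ into the cofinite group $U^3(B')$. Its kernel is killed by $N$, and Proposition \ref{P:Divisible}(ii) applies again.

(iii) Shrinking $B$ and $X'$ only enlarges the kernel in question. So we may assume that the model $Z$ of Lemma \ref{L:Special} maps isomorphically onto $B$. Then $s_y\colon U^3(X)\to U^3(B)$ is a left inverse of restriction, and its kernel $M$ is a direct summand of $U^3(X)$. By Proposition \ref{P:Divisible}(i), $M/\ell M$ is finite. By (\ref{E:Diagonal}), $M$ has finite exponent. Thus $M$ is finite. Since $U^3(X')/U^3(X)$ is cofinite by Lemma \ref{L:Model}, the claim follows.
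\end{proof}

\section{Proof of Theorem \ref{T-Unram} and complements}\label{S:Unram}

\noindent{\it Proof of Theorem \ref{T-Unram}.} By (\ref{E:Torsion}), it is enough to show that admissible fields satisfy $(\mathrm U^3)$ for every $\ell\neq\operatorname{char}K$.

We first treat fields with $\delta=2$. In characteristic 0, they satisfy $(\mathrm U^3)$ by \cite[Theorem 6.1]{Spinor}. In positive characteristic, $U^3(X)=0$ for a smooth projective surface $X$ over a finite field \cite{Kato}, and Lemma \ref{L:Model} applies. Fields with $\delta<2$ are then covered by Proposition \ref{P:Descent}.

We now go through the definition of admissibility. In (a), the fields $\kappa(y)$ of Proposition \ref{P:Ascent}(i) have $\delta\leq2$, so $F(Y)$ satisfies $(\mathrm U^3)$. In (b), the hypothesis passes to $X[1/\ell]$, and we use Proposition \ref{P:Divisible}(iii). The operations (c) and (d) preserve $(\mathrm U^3)$ by Propositions \ref{P:Ascent}(ii) and \ref{P:Descent}. \hfill$\Box$

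\vskip2mm
From now on, $\ell=2$.

\begin{prop}\label{P:AllDegrees}
Let $X$ be a model of $K$. Under the hypotheses of Theorem \ref{T-Geom}\textup{(i)}, the group $H^3(K,\mu_2)_{V_X}$ is finite. Under those of Theorem \ref{T-Three} or Theorem \ref{T-Geom}\textup{(ii)}, the groups $H^i(K,\mu_2)_{V_X}$ are finite for all $i\geq1$.
\end{prop}
\begin{proof}
Degrees $i\leq2$ are covered by \S2.3. In the geometric setting, fields of transcendence degree $\leq1$ over $k$ satisfy every $(\mathrm U^i)$, again by \S2.3. If $k$ is $p$-adic with $p$ odd, fields of transcendence degree 2 satisfy $(\mathrm U^3)$ by \cite[Proposition 7.1]{Rap}. Both geometric claims now follow from Proposition \ref{P:Ascent}(i), since for surfaces $(*)$ holds for all $i\geq3$.

Let $K$ be as in Theorem \ref{T-Three}. Degree 3 is Theorem \ref{T-Unram}. In characteristic 0, degree 4 is \cite[Th\'eor\`eme 6.2]{CTFin} and degrees $\geq5$ are \cite[Proposition 6.2]{Rap}. These two results hold for all surfaces over number fields.

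In positive characteristic, $\mathrm{cd}_2K\leq4$, so only degree 4 remains. There is a smooth projective model $\bar X$ by \cite{CP}, and $U^4(\bar X)=0$ by Kato's conjecture for threefolds, proved in \cite{CTRec}. The function fields of the prime divisors of $\bar X$ satisfy $(\mathrm U^3)$. So $K$ satisfies $(\mathrm U^4)$ by Lemma \ref{L:Model}.
\end{proof}

\section{Proofs of Theorems \ref{T-Main}, \ref{T-Three} and \ref{T-Geom}}\label{S:Groups}

Let $v$ have residue characteristic $\neq2$. A quadratic form is \emph{unramified} at $v$ if it comes from a regular form over $\mathcal O_v$. This is equivalent to the vanishing of its second residue. For a form in $I^d$ that is unramified at $v$, the invariant $e_d\in H^d(K,\mu_2)$ is unramified at $v$ and commutes with reduction (cf.\ \cite[Lemma 3.3]{Spinor}).

To a group $H$ of one of our four types we attach a form $q(H)$ of determinant 1.

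\vskip1mm
\noindent $\bullet$ In types $\mathsf B_2$ and $\mathsf B_3$, it is the form of dimension 5 or 7 such that the adjoint group of $H$ is $\mathrm{SO}(q(H))$.

\noindent $\bullet$ In type $\mathsf G_2$, it is the 7-dimensional pure part of the norm form of the corresponding octonion algebra.

\noindent $\bullet$ In type ${}^2\mathsf A_2$, the universal cover of $H$ is $\mathrm{SU}(A,\tau)$. Here $A$ is a central simple algebra of degree 3 over a field $L=K(\sqrt a)$, and $\tau$ is a unitary involution. We let $q(H)$ be the pure part of the 3-fold Pfister form $\pi(\tau)$ of \cite[\S19]{KMRT}.

\vskip1mm
\noindent In the first two cases $q(H)$ determines $H$, once the isogeny type is fixed. In the third it does so together with $(L,A)$, by \cite[Theorem 19.6]{KMRT}.

\begin{lemma}\label{L:Classify}
Let $G$ be of type ${}^2\mathsf A_2$, $\mathsf B_2$, $\mathsf B_3$ or $\mathsf G_2$, and let $X$ be a model of $K$, on which 3 is invertible in the case ${}^2\mathsf A_2$. The forms of $G$ of the same type that have good reduction on $V_X$ can be divided into finitely many families with the following properties. If $H$ and $H'$ are in the same family, then $q(H)-q(H')\in I^3(K)$ and
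$$
\rho(H,H'):=e_3\big(q(H)-q(H')\big)\in H^3(K,\mu_2)_{V_X}.
$$
For fixed $H'$, this class determines $H$ up to isomorphism within the family.
\end{lemma}
\begin{proof}
We first check that $q(H)$ is unramified at $v$ when $H$ has good reduction at $v$. In types $\mathsf B_2$, $\mathsf B_3$ and $\mathsf G_2$, a reductive model of $H$ gives a regular quadratic space of determinant 1, or an octonion algebra, over $\mathcal O_v$. In type ${}^2\mathsf A_2$, it gives an Azumaya algebra with unitary involution over a quadratic \'etale $\mathcal O_v$-algebra. So $L$, $A$ and the trace form $Q_\tau$ on the symmetric elements are unramified. By \cite[\S19.B]{KMRT}, we have
$$
\pi(\tau)=\langle2\rangle\big(Q_\tau-\langle1,1,1\rangle\big)+\langle1,-a\rangle\quad\text{in }W(K),
$$
so $q(H)$ is unramified here too. By \S2.3, applied in degree 1 to $K$ and in degree 2 to $L$ (with $\ell=3$), there are only finitely many pairs $(L,A)$.

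The forms $q(H)$ have equal dimension and determinant, so their differences lie in $I^2(K)$. The invariants $e_2$ of these differences lie in the finite group $H^2(K,\mu_2)_{V_X}$. Put $H$ and $H'$ in the same family if $e_2(q(H)-q(H'))=0$ and, in type ${}^2\mathsf A_2$, they have the same pair $(L,A)$. By Merkurjev's theorem, differences within a family lie in $I^3(K)$.

If $\rho(H_1,H')=\rho(H_2,H')$, then $q(H_1)\perp-q(H_2)$ lies in $\ker e_3=I^4(K)$. Its dimension is at most $14<16$, so it is hyperbolic by the Arason--Pfister theorem. Hence $q(H_1)\simeq q(H_2)$ and $H_1\simeq H_2$.
\end{proof}

\noindent{\it Proof of Theorems \ref{T-Main} and \ref{T-Geom}\textup{(i)}.} We may take $V=V_X$ with 6 invertible on $X$. The groups of inner type $\mathsf A_2$ with good reduction are determined by classes in the finite group $H^2(K,\mu_3)_{V_X}$. For the remaining forms, assertion (i) follows from Lemma \ref{L:Classify}, because $H^3(K,\mu_2)_{V_X}$ is finite by Theorem \ref{T-Unram} or Proposition \ref{P:AllDegrees}.

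For (ii), fix $\xi_0\in H^1(K,G)$ and shrink $X$ so that the twist ${}_{\xi_0}G$ has good reduction on $V_X$. If $\xi$ has the same localizations as $\xi_0$, then ${}_\xi G$ also has good reduction on $V_X$. By (i), such $\xi$ have finitely many images in $H^1(K,\operatorname{Aut}G)$. The map $H^1(K,G)\to H^1(K,\operatorname{Aut}G)$ has finite fibers, since $G$ is a normal subgroup of finite index in $\operatorname{Aut}G$.

For (iii), shrink $X$ so that $G$ has good reduction on $V_X$. Then so does every member of $\gen_K(G)$. This is \cite[Theorem 1.1]{MaxTori} in the arithmetic setting and \cite[Theorem 1.5]{Rap} in the geometric one. Now apply (i). \hfill$\Box$

\vskip2mm
\noindent{\it Proof of Theorems \ref{T-Three} and \ref{T-Geom}\textup{(ii)}.} By \cite[Theorem 2.1]{Spinor}, the groups $\mathrm{Spin}_n(q)$ with good reduction on $V_X$ fall into finitely many isomorphism classes, provided that $\operatorname{Pic}(X)/2$ and all the groups $H^i(K,\mu_2)_{V_X}$ are finite. The first group embeds in $\he^2(X,\mu_2)$, and the others are finite by Proposition \ref{P:AllDegrees}. For odd $n$, every form of $\mathrm{Spin}_n(q)$ is a spinor group, so the genus is finite as above.

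The set $H^1(K,\mathrm{SO}_n(q))$ classifies the $n$-dimensional forms with the same determinant as $q$. After shrinking $X$, all forms in a given fiber of $\lambda_{G,V}$ are unramified on $V_X$. Since all $H^i(K,\mu_2)_{V_X}$ are finite, there are finitely many such forms by \cite[Proposition 4.7]{Rap}. \hfill$\Box$

\section{Proof of Theorem \ref{T-Stable}}\label{S:Stable}

We need the full statement of \cite[Theorem 1.1]{MaxTori}. Let $v$ be a discrete valuation whose residue field is finitely generated and of characteristic $\neq2$. If $G$ has good reduction at $v$, then so does every $H$ in the genus of $G$, and the reduction of $H$ lies in the genus of the reduction of $G$.

Take $X\to B$ as in \S\ref{S:Permanence}. Let $X'\subset X$ be a dense open subset over which $G$ extends to a reductive group scheme. Choose $y\in Y(F)\cap X'$, and let $G_y$ be the fiber at $y$. Every member of $\gen_K(G)$ has good reduction on $V_{X'}$. By Proposition \ref{P:Ascent}(iii), the kernel of $s_y$ on $H^3(K,\mu_2)_{V_{X'}}$ is finite. In view of Lemma \ref{L:Classify}, it is therefore enough to prove that
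\begin{equation}\label{E:Vanishing}
s_y(\rho(H,H'))=0
\end{equation}
whenever $H,H'\in\gen_K(G)$ lie in the same family.

Let $w$ be the valuation of $K$ given by the order of vanishing at $y$. Its residue field is $E=F(\PP^{d-1})$, and the reduction of $G$ at $w$ is $G_y\times_FE$. So $H\in\gen_K(G)$ has a reduction $\bar H\in\gen_E(G_y\times_FE)$. By the theorem just quoted, $\bar H$ has good reduction at all prime divisors of $\PP^{d-1}_F$. Milnor's exact sequence for Witt groups then shows that the class of $q(\bar H)$ comes from $W(F)$. Anisotropic $F$-forms stay anisotropic over $E$. Hence $q(\bar H)\simeq q_H\otimes_FE$ for an $F$-form $q_H$ of determinant 1.

We claim that $q_H\simeq q_G$. Let $Z$ be the variety of totally isotropic subspaces of a given dimension for $q_G$ or for $q_H$. It is smooth, projective and geometrically integral, of dimension at most $7\leq d-2$. So it is birational to a hypersurface in a linear subspace of $\PP^{d-1}_F$. We can therefore pass from $E$ to $F(Z)$ by taking successive residue fields of discrete valuations that are trivial on $F$. Reducing $\bar H$ at each step gives a group in the genus of $G_y\times_FF(Z)$ whose associated form is $q_H\otimes_FF(Z)$.

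Groups in the same genus have the same relative rank. In types $\mathsf B_2$, $\mathsf B_3$ and $\mathsf G_2$, the relative rank determines the Witt index of the associated form. So $q_H$ and $q_G$ have the same Witt index over $F(Z)$, for every choice of $Z$. By the Lang--Nishimura lemma, they have the same Witt index over every extension of $F$. Izhboldin's theorem \cite{Izh} says that two forms of the same odd dimension with this property are similar. Both have determinant 1, so they are isometric, which proves the claim.

Finally, the valuation ring of $w$ dominates $\mathcal O_{Y,y}$. So the restriction of $s_y(\rho(H,H'))$ to $E$ is the specialization of $\rho(H,H')$ at $w$, which equals $e_3(q_H-q_{H'})_E=0$. Since $E/F$ is purely transcendental, this gives (\ref{E:Vanishing}). \hfill$\Box$

\end{document}
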